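\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Conf{\mathfrak{S}}
\newcommand\Single{\mathfrak{S}_{\mathrm{single}}}
\newcommand\s{\mathfrak{s}}
\newcommand\X{\mathfrak{X}}
\newcommand\E{\mathcal{E}}
\newcommand\D{\mathcal{D}}
\newcommand\Core{\mathcal{C}}
\newcommand\DD{\mathbb{D}}
\newcommand\PP{\mathrm{P}}
\newcommand\QQ{\mathrm{Q}}
\newcommand\EE{\mathrm{E}}

\title{A short proof of the identity between labeled and unlabeled
interacting Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of H.~Osada's theorem that the diffusion of the
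$k$-labeled Dirichlet form arises from the unlabeled interacting Brownian
motions by following $k$ particles. We localize around the tagged particles,
where forgetting the labels is one-to-one, and compute one resolvent.
Closability and quasi-regularity of the labeled forms become conclusions
instead of prerequisites. We also recover Osada's non-explosion criterion.
\end{abstract}

\section{Introduction}\label{s:1}

Infinitely many Brownian particles in $\R^d$, subject to a one-body potential
$\Phi$ and a pair potential $\Psi$, formally obey the equations
\begin{align}\label{:sde}
dX^i_t=dB^i_t-\frac12\nabla\Phi(X^i_t)\,dt
-\frac12\sum_{j\ne i}\nabla\Psi(X^i_t,X^j_t)\,dt .
\end{align}
Such systems are known as interacting Brownian motions. One may keep track of
the labels, or retain only the configuration $\X_t=\sum_i\delta_{X^i_t}$.

The study of \eqref{:sde} goes back to Lang \cite{lang}; see also
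\cite{fritz}. H.~Osada \cite{o96} constructed $\X$ from a Dirichlet form on
the configuration space, a method which admits singular potentials.
The position of a given particle, however, is not a function of the
configuration. To reach individual particles one uses the $k$-labeled
Dirichlet forms, whose states consist of $k$ tagged positions and the
configuration of the other particles. See \cite{fg} for a direct construction
of a tagged particle in the Gibbsian case.

The central result of \cite{o10}, Theorem 2.4, states that, in the absence of
collisions and explosions, the diffusion of the $k$-labeled form is the
unlabeled diffusion with $k$ particles followed along their paths.
The results of \cite{o10} on the environment process are derived with its
help, and it underlies the solution of \eqref{:sde} in \cite{o12,ot}.

The proof in \cite{o10} stops the system when any particle touches a large
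sphere. Inside the sphere the unlabeling map $\kappa$ is many-to-one. The two
forms are therefore compared by symmetrization, through auxiliary measures and
Dirichlet spaces cut off in the radius and in the number of particles. The
stopped processes are glued by means of two concentric spheres and a capacity
estimate. Quasi-regularity of the labeled form and a comparison of the two
capacities are proved separately. Esaki and Tanemura \cite{et} adapted this
argument to jump systems. Recently S.~Osada \cite{so} obtained a consistency
theorem which allows collisions, for point processes having a logarithmic
derivative. There too the labeled diffusions are constructed first, and
consistency is reached in stages: locally, for killed diffusions, and up to
the lifetime.

Our purpose is to prove the theorem of \cite{o10} more simply. We put each
tagged particle in a small ball containing no other particle. On such a set of
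states $\kappa$ is one-to-one and preserves both measure and energy. A solution
of the labeled resolvent equation is thus, locally, a solution of the unlabeled
one, and Dynkin's formula for $\X$ applies to it. Iterating this formula
identifies the resolvent of the process obtained by following $k$ particles.
No symmetrization, auxiliary measure or capacity estimate occurs.
No labeled diffusion is needed in advance, so quasi-regularity comes as a
by-product, and the closability of the labeled forms, assumed in \cite{o10},
turns out to be automatic. Since the argument is valid up to the explosion
time, it also yields the non-explosion criterion \cite[Theorem 2.5]{o10}.
We do not revisit the environment process.

Several ingredients are borrowed. Localizing and then gluing by the strong
Markov property is the general plan of \cite{o10}. That paper also deduces
quasi-regularity from the existence of a process (for other forms), and
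contains the passage from ``a.e.''\ to ``q.e.''\ which we repeat in
Lemma~\ref{l:label}. Running through a countable cover infinitely often is
Poincar\'e's method of balayage. The weighted estimate in Section~\ref{s:5}
follows Gaffney \cite{gaffney}.

Section~\ref{s:2} contains the setting, the general facts we quote, and the
theorems. Section~\ref{s:3} compares the two forms locally.
Section~\ref{s:4} identifies the diffusions, and Section~\ref{s:5} treats
non-explosion.

\section{Set up and main results}\label{s:2}

The setting is that of \cite{o10}. Let $S\subset\R^d$ be connected and equal
to the closure of its interior. Smooth functions on $S^n$ are smooth up to the
boundary, and $C_0^\infty(S^n)$ consists of those with compact support.
Let $\Conf$ be the Polish space of locally finite configurations
$\s=\sum_i\delta_{s_i}$ on $S$, with the vague topology, and let $\Single$ be
the set of nonempty configurations without multiple points. We write
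$\pi_K\s=\s(\cdot\cap K)$ and $\langle\psi,\s\rangle=\sum_i\psi(s_i)$.
We shall use the following elementary property of the vague topology.

\medskip\noindent
(V) If $\s$ has no point on the boundary of an open ball, then the same is
true of all configurations near $\s$. Their points in the ball are constant in
number and, up to order, depend continuously on the configuration.
\medskip

Let $\D_\circ$ be the space of functions $f$ on $\Conf$ such that
$f=f\circ\pi_K$ for some compact $K$ and $f(\sum_{i\le n}\delta_{y_i})$ is
smooth on $S^n$ for every $n$. These functions are continuous by (V). For a
probability measure $\mu$ on $\Conf$ put
\[
\DD[f,g](\s)=\frac12\sum_i\nabla_{s_i}f\cdot\nabla_{s_i}g,\qquad
\E^\mu(f,g)=\int\DD[f,g]\,d\mu .
\]
For any form $\E$ we write $\E_\alpha=\E+\alpha(\cdot,\cdot)_{L^2}$ and
$\|f\|=\E_1(f,f)^{1/2}$, and we abbreviate $\DD[f,f]$ to $\DD[f]$.
Let $\D^\mu_\circ=\{f\in\D_\circ;\ \|f\|<\infty\}$.
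\emph{Throughout the paper we assume:}

\medskip\noindent
(M.1.0) $(\E^\mu,\D^\mu_\circ)$ is closable on $L^2(\mu)$.\\
(M.2) $\mu$ has locally bounded correlation functions $\rho^n$ of all orders.\\
(M.3) $\Conf\setminus\Single$ has capacity zero for the closure
$(\E^\mu,\D^\mu)$.
\medskip

The unlabeled dynamics $(\{\PP^\mu_\s\},\X)$ is the conservative
$\mu$-reversible diffusion associated with the quasi-regular Dirichlet form
$(\E^\mu,\D^\mu)$. It was constructed in \cite{o96} and is recalled, for the
present $S$, at the start of \cite[Section 2]{o10}. Its existence is
presupposed by the statement to be proved, and is the only fact about
interacting Brownian motions that we take over.

Put $\PP_\mu=\int\PP^\mu_\s\,\mu(d\s)$. Capacity, ``q.e.''\ and
``quasi-continuous'' always refer to $(\E^\mu,\D^\mu)$. We call a Borel set
$\Conf'\subset\Conf$ \emph{full} if its complement has capacity zero and
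$\PP^\mu_\s(\X_t\in\Conf'\text{ for all }t)=1$ for all $\s\in\Conf'$.
A term containing $e^{-\alpha\tau}$ is read as zero when $\tau=\infty$.

The next two lemmas are textbook results on general Dirichlet forms.

\begin{lem}[\cite{fot}]\label{l:fot}
\textup{(1)} A Borel set $N$ has capacity zero if and only if all its compact
subsets do, and if and only if $\PP_\mu(\X_t\in N\text{ for some }t>0)=0$.
The complement of a set of capacity zero contains a full set.

\noindent\textup{(2)} If $g\in\D^\mu$, and $g_n\in\D^\mu$ are continuous with
$\|g_n-g\|=O(2^{-n})$, then $\limsup_n g_n$ is a quasi-continuous version of
$g$. If $v$ is quasi-continuous, then $t\mapsto v(\X_t)$ is
$\PP^\mu_\s$-a.s.\ continuous for q.e.\ $\s$.

\noindent\textup{(3)} Let $V\subset\Conf$ be open with exit time $\tau_V$, and
let $\alpha>0$. Let $v$ and $p$ be bounded Borel functions, with $v\in\D^\mu$
quasi-continuous. Suppose $\E^\mu_\alpha(v,g)=(p,g)_{L^2(\mu)}$ for all
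$g\in\D^\mu$ vanishing a.e.\ off $V$. Then for q.e.\ $\s\in V$
\begin{align}\label{:dynkin}
v(\s)=\EE^\mu_\s\Big[\int_0^{\tau_V}e^{-\alpha t}p(\X_t)\,dt
+e^{-\alpha\tau_V}v(\X_{\tau_V})\Big].
\end{align}
\end{lem}

For (1) and (2) see \cite[Section 2.1 and Theorems 4.1.1, 4.2.1, 4.2.2]{fot}.
Part (3) is \cite[Theorem 4.3.1]{fot}, applied to $v$ minus the
$\alpha$-resolvent of $p$. These results hold for quasi-regular forms by the
transfer method \cite[Chapter VI]{mr}.

A right process is \emph{associated} with a Dirichlet form if its resolvent
agrees a.e.\ with that of the form on bounded Borel functions in $L^2$.

\begin{lem}[{\cite[Theorems IV.6.7 and IV.6.4]{mr}}]\label{l:mr}
Consider a Dirichlet form on $L^2(M,m)$, where $M$ is Polish and $m$ is
$\sigma$-finite. If a right process is associated with it, then it is
quasi-regular. If two right processes are associated with it, then there is a
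Borel set $M_0$ with $m(M\setminus M_0)=0$ such that, from every point of
$M_0$, they have the same law and remain in $M_0$ during their lifetime.
\end{lem}

We turn to the labeled forms. For $k\in\N$ let $M=S^k\times\Conf$, with points
$z=(x,\s)$, and let $\kappa(x,\s)=\sum_{i\le k}\delta_{x_i}+\s$.
For a function $F$ on $M$ put
\begin{align}\label{:sum}
\kappa_*F(\s)=\sum_{i_1,\dots,i_k\ \mathrm{distinct}}
F\Big(s_{i_1},\dots,s_{i_k},\ \s-\sum_{l\le k}\delta_{s_{i_l}}\Big).
\end{align}
For $\s\in\Single$ this is the sum of $F$ over $\kappa^{-1}(\s)$.
Let $\nu^k=\rho^k(x)\,dx\,\mu_x(d\s)$, where $\mu_x$ is the reduced Palm
measure. Equivalently, $\nu^k$ is defined by the Campbell formula
\begin{align}\label{:camp}
\int F\,d\nu^k=\int\kappa_*F\,d\mu\qquad(F\ge0\text{ Borel}).
\end{align}
In particular, the preimage under $\kappa$ of a $\mu$-null set is
$\nu^k$-null. Set
\[
\DD^k[F,G]=\frac12\nabla_xF\cdot\nabla_xG+\DD[F(x,\cdot),G(x,\cdot)],\qquad
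\E^{\nu^k}(F,G)=\int\DD^k[F,G]\,d\nu^k ,
\]
and $\D_\circ^{\nu^k}=\{F\in C_0^\infty(S^k)\otimes\D_\circ;\ \|F\|<\infty\}$.

Next we make precise what it means to follow particles. Let $\X$ be a
continuous path in $\Single$. A \emph{trajectory} is a continuous map $X$ from
a time interval to $S$ such that $X_t$ is a point of $\X_t$. By (V), near any
time the particles in a suitable, arbitrarily large ball form finitely many
disjoint trajectories. Hence each point of each $\X_t$ lies on exactly one
maximal trajectory. Its interval is relatively open in $[0,\infty)$, and
$|X_t|\to\infty$ at any finite endpoint not belonging to the interval.

Given $z=(x,\s)\in\kappa^{-1}(\X_0)$, let $X^1,\dots,X^k$ be the maximal
trajectories starting at $x_1,\dots,x_k$, and let $[0,\zeta)$ be the
intersection of their intervals. The \emph{lift} of $\X$ from $z$ is
\[
Z_t=\Big(X^1_t,\dots,X^k_t,\ \X_t-\sum_{i\le k}\delta_{X^i_t}\Big)
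\qquad(t<\zeta),
\]
sent to a cemetery at time $\zeta$. Thus $\kappa(Z_t)=\X_t$ for $t<\zeta$.
Applying (V) on finitely many intervals covering $[0,t]$, we see that
$\{\zeta>t\}$ is relatively open in the set of pairs $(z,\X|_{[0,t]})$ and that
$Z_t$ is continuous there. So the lift is measurable and adapted.

Fix a full set $\hat\Conf\subset\Single$ on which $\s\mapsto\PP^\mu_\s$ is
Borel; it may be taken inside any prescribed set whose complement has capacity
zero. For $z\in\kappa^{-1}(\hat\Conf)$ let $\QQ^k_z$ be the law of $Z$ under
$\PP^\mu_{\kappa(z)}$, and let all other points of $M$ be traps.
For $\sigma<\zeta$, the lift of $\X_{\sigma+\cdot}$ from $Z_\sigma$ is
$Z_{\sigma+\cdot}$. Hence $Z$ inherits the strong Markov property of $\X$, and
$\QQ^k$ is a diffusion, that is, a right process continuous on $[0,\zeta)$.

\begin{thm}\label{t:lift}
For every $k\in\N$ the form $(\E^{\nu^k},\D_\circ^{\nu^k})$ is closable on
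$L^2(\nu^k)$. Its closure $(\E^{\nu^k},\D^{\nu^k})$ is a quasi-regular
Dirichlet form, and $\QQ^k$ is associated with it.
\end{thm}

A label map $\jmath$ is a measurable enumeration of the points of each
$\s\in\Single$. Let $\jmath^k(\s)\in M$ consist of the first $k$ points and the
configuration of the rest. Let $X^i$ be the maximal trajectory starting at the
$i$-th point of $\X_0$. The non-explosion condition is
\begin{align}\label{:ne}
\PP^\mu_\s\Big(\sup_{0\le t\le u}|X^i_t|<\infty\text{ for all $u$ and }i\Big)=1
\quad\text{for q.e.\ }\s .
\end{align}
The event in \eqref{:ne} says that every $X^i$ is defined on $[0,\infty)$.
On this event put
$\jmath^k(\X)_t=(X^1_t,\dots,X^k_t,\sum_{i>k}\delta_{X^i_t})$.
Part (2) of the following result is \cite[Theorem 2.4]{o10}, without the
hypothesis that the labeled forms are closable.

\begin{thm}\label{t:main}
For each $k\in\N$ let $\PP^{\nu^k}$ be any diffusion associated with
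$(\E^{\nu^k},\D^{\nu^k})$.

\noindent\textup{(1)} There is a full set $\tilde\Conf\subset\hat\Conf$ such
that $\PP^{\nu^k}_z=\QQ^k_z$ for all $k$ and all
$z\in\kappa^{-1}(\tilde\Conf)$.

\noindent\textup{(2)} Assume \eqref{:ne}. Then $\tilde\Conf$ can be chosen so
that, for every $\s\in\tilde\Conf$ and every label map $\jmath$, we have
$\PP^\mu_\s(\X_t=\sum_i\delta_{X^i_t}\text{ for all }t)=1$ and, for all
$k\le\s(S)$,
\begin{align}\label{:id}
\PP^{\nu^k}_{\jmath^k(\s)}=\PP^\mu_\s\circ(\jmath^k)^{-1},\qquad
\PP^\mu_\s=\PP^{\nu^k}_{\jmath^k(\s)}\circ\kappa^{-1}.
\end{align}
\end{thm}

The last result is \cite[Theorem 2.5]{o10}. Let $S_r=\{x\in S;\ |x|<r\}$ and
$\ell(y)=(2\pi)^{-1/2}\int_y^\infty e^{-t^2/2}dt$.

\begin{thm}\label{t:ne}
Condition \eqref{:ne} holds if, for some $T>0$ and all $R>0$,
\begin{align}\label{:growth}
\liminf_{r\to\infty}\ \ell\Big(\frac{r}{\sqrt{(r+R)T}}\Big)
\int_{S_{r+R}}\rho^1(x)\,dx=0 .
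\end{align}
\end{thm}

\section{Local transfer of Dirichlet spaces}\label{s:3}

We fix $k$ and write $\nu=\nu^k$, $\E=\E^{\nu^k}$ and
$M_r=\{(x,\s)\in M;\ |x|<r\}$. We also fix a smooth nonincreasing function
$\theta$ on $\R$ which equals $1$ on $(-\infty,1]$ and vanishes exactly on
$[2,\infty)$.

The algebraic tensor product $\D^\nu_\circ$ is too small to contain the
functions we pull back by $\kappa$, so we first enlarge it. Let $\Core$ be the
space of functions $F$ on $M$ such that $F(x,\sum_{i\le n}\delta_{y_i})$ is
smooth on $S^k\times S^n$ for every $n\ge0$, $\|F\|<\infty$, and
\begin{align}\label{:K}
F(x,\s)=1_{K^k}(x)\,F(x,\pi_K\s)\quad\text{for some compact }K\subset S .
\end{align}
By \eqref{:sum}, $\kappa_*$ maps $\Core$ into $\D_\circ$.

\begin{lem}\label{l:core}
$\D^\nu_\circ$ is $\|\cdot\|$-dense in $\Core$.
\end{lem}

\begin{proof}
Let $F$ and $K$ be as in \eqref{:K}. Equip
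$H=\{\varphi\in C_0^\infty(S^k);\ \varphi=0\text{ off }K^k\}$ with the inner
product $\int_{S^k}(\varphi\varphi'+\nabla\varphi\cdot\nabla\varphi')\,dx$.
Let $\Pi_n$ be the orthogonal projections onto an increasing sequence of
finite-dimensional subspaces of $H$ with dense union. Letting them act in the
variable $x$, we have $\Pi_nF\in C_0^\infty(S^k)\otimes\D_\circ$. Put
\[
e_n=(F-\Pi_nF)^2+\DD^k[F-\Pi_nF].
\]
For $\s_y=\sum_{i\le m}\delta_{y_i}$, the function $F(\cdot,\s_y)$ and its
$y$-derivatives belong to $H$, and $\Pi_n$ commutes with these derivatives.
Hence $\int e_n(x,\s_y)\,dx\to0$, boundedly for $y\in K^m$. As $e_n$ also
satisfies \eqref{:K}, we get from \eqref{:camp} and (M.2), for each $m\ge0$,
\begin{align}\label{:en}
\int_{\{\s(K)=m\}}e_n\,d\nu
\le\int_{K^{k+m}}e_n(x,\s_y)\rho^{k+m}(x,y)\,dx\,dy\longrightarrow0 .
\end{align}

Take $\psi\in C_0^\infty(\R^d)$ equal to $1$ on $K$, and let
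$\theta_N(\s)=\theta(\langle\psi^2,\s\rangle/N)$. Since
$\DD[\langle\psi^2,\cdot\rangle]\le C\langle\psi^2,\cdot\rangle$, we have
$\DD[\theta_N]\le C'/N$, and so $\|\theta_NF-F\|\to0$. Both $\theta_N$ and
$\DD[\theta_N]$ vanish when $\s(K)\ge2N$. Thus \eqref{:en} shows that
$\theta_N\Pi_nF$ belongs to $\D^\nu_\circ$ and tends to $\theta_NF$ as
$n\to\infty$.
\end{proof}

A \emph{chart} consists of a rational $\varepsilon>0$ and a point
$a=(a_1,\dots,a_k)\in(\mathbb{Q}^d)^k$ for which the balls
$O_i=\{y;\ |y-a_i|<\varepsilon\}$ are disjoint. There are countably many charts.
For each of them choose $\psi\in C_0^\infty(\R^d)$ equal to $1$ on these balls
and to $0$ outside the concentric balls of radius $2\varepsilon$, and set
\begin{gather*}
h(x,\s)=\varepsilon^{-2}|x-a|^2+\langle\psi^2,\s\rangle,\qquad
\chi_j=\theta(3^jh)\quad(j=1,2,3),\\
W=\{h<1\},\qquad U=\{\chi_3>0\}=\{h<2/27\},\qquad
V=\kappa(U)=\{\kappa_*\chi_3>0\}.
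\end{gather*}
The support of $\chi_1$ lies in $W$, and $\chi_j=1$ near the support of
$\chi_{j+1}$. Since $\DD^k[h]\le Ch$, each $\DD^k[\chi_j]$ is bounded. So
$\chi_j\in\Core$, and multiplication by $\chi_j$ is bounded on $\Core$.
The sets $U$ and $V$ are open, because $\chi_3$ and $\kappa_*\chi_3$ are
continuous. Charts have two further properties.

\medskip\noindent
(C.1) \emph{For every configuration, at most one term of \eqref{:sum} has its
argument in $W$.} Indeed, if $(x,\s)\in W$, then $x_i$ is the only particle of
$\kappa(x,\s)$ in $O_i$. In particular, $\kappa$ is one-to-one on $W$.

\medskip\noindent
(C.2) \emph{The sets $U$ of the charts with $W\subset M_r$ cover
$M_r\cap\kappa^{-1}(\Single)$.} Indeed, given $(x,\s)$ in this set, take
$\varepsilon$ so small that $|x|+2\varepsilon<r$ and each $x_i$ is farther than
$4\varepsilon$ from all other particles, and take $|a-x|<\varepsilon/4$.
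Then $h(x,\s)<1/16<2/27$.

\medskip
For Borel functions $F$ on $M$ and $g$ on $\Conf$ define
\[
AF=\kappa_*(\chi_1F),\qquad Bg=\chi_2\cdot(g\circ\kappa).
\]
By (C.1) and \eqref{:camp} these are contractions between $L^2(\nu)$ and
$L^2(\mu)$, and
\begin{align}\label{:AF}
(AF)\circ\kappa=F\quad\text{everywhere on }\overline U .
\end{align}

\begin{lem}\label{l:transfer}
\textup{(1)} $(\E,\Core)$ and $(\E,\D^\nu_\circ)$ are closable on $L^2(\nu)$.
They have the same closure $(\E,\D^\nu)$, which is a Dirichlet form.

\noindent\textup{(2)} For each chart, $A:\D^\nu\to\D^\mu$ and
$B:\D^\mu\to\D^\nu$ are bounded, with $A\Core\subset\D^\mu_\circ$ and
$B\D^\mu_\circ\subset\Core$. If $g\in\D^\mu$ vanishes a.e.\ off $V$, then for
$u\in\D^\nu$, $f\in L^2(\nu)$ and $\alpha\ge0$
\begin{align}\label{:dual}
\E_\alpha(u,Bg)=\E^\mu_\alpha(Au,g),\qquad
(f,Bg)_{L^2(\nu)}=(Af,g)_{L^2(\mu)} .
\end{align}
\end{lem}

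\begin{proof}
Let $F,G\in\Core$ have supports in $W$. By (C.1) there are no cross terms when
the sums \eqref{:sum} for $F$ and $G$, or their gradients, are multiplied.
That is, $\kappa_*F\cdot\kappa_*G=\kappa_*(FG)$ and
$\DD[\kappa_*F,\kappa_*G]=\kappa_*\DD^k[F,G]$. By \eqref{:camp},
\begin{align}\label{:iso}
\E^\mu_\alpha(\kappa_*F,\kappa_*G)=\E_\alpha(F,G).
\end{align}
Now let $F\in\Core$ and $g\in\D^\mu_\circ$ be arbitrary. From \eqref{:iso},
$\DD^k[g\circ\kappa]=\DD[g]\circ\kappa$ and $\kappa_*1_W\le1$ we obtain
\begin{align}\label{:bdd}
\|AF\|=\|\chi_1F\|\le C\|F\|,\qquad
\|Bg\|^2\le C\int_W(g^2+\DD[g])\circ\kappa\,d\nu\le C\|g\|^2 .
\end{align}

(1) Let $F_n\in\Core$ be $\|\cdot\|$-Cauchy and tend to $0$ in $L^2(\nu)$.
By the triangle inequality $\DD^k[F_n]^{1/2}$ converges in $L^2(\nu)$.
For each chart, $AF_n$ is Cauchy in $\D^\mu_\circ$ and tends to $0$ in
$L^2(\mu)$. So \eqref{:iso} and (M.1.0) give
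\[
\int_U\DD^k[F_n]\,d\nu\le\E^\mu(AF_n,AF_n)\longrightarrow0 .
\]
The sets $U$ cover $\nu$-almost all of $M$, by (C.2) and (M.3). Hence the limit
of $\DD^k[F_n]^{1/2}$ is zero, which proves closability. The closures coincide
by Lemma~\ref{l:core}. The space $\Core$ is dense in $L^2(\nu)$, since it
contains $\varphi\otimes e^{-\langle\psi^2,\cdot\rangle}$ for all
$\varphi\in C_0^\infty(S^k)$ and $\psi\in C_0^\infty(\R^d)$. Smooth normal
contractions preserve $\Core$ and do not increase $\DD^k$. Thus the closure is
a Dirichlet form.

(2) Boundedness follows from \eqref{:bdd}. Since $\chi_1=1$ near the support of
$\chi_2$, \eqref{:iso} yields
\[
\E_\alpha(F,Bg)=\E_\alpha(\chi_1F,\chi_1Bg)=\E^\mu_\alpha(AF,ABg)
\]
for $F\in\Core$ and $g\in\D^\mu_\circ$. By continuity the outer terms agree on
$\D^\nu\times\D^\mu$. Now $ABg=(\kappa_*\chi_2)g$ and $\kappa_*\chi_2=1$ on $V$,
so $ABg=g$ if $g$ vanishes a.e.\ off $V$. This is the first identity in
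\eqref{:dual}. The second follows from \eqref{:camp}, because
$\kappa_*(\chi_2f)=Af$ on $V$.
\end{proof}

\section{Identification of the $k$-labeled diffusions}\label{s:4}

Let $G_\alpha$ be the resolvent of $(\E,\D^\nu)$. We realize $Z$ as the lift of
$\X$ from $z$ under $\PP^\mu_{\kappa(z)}$, and write $\EE_z$ for the
expectation. For an open set $O\subset M_r$ let
$\tau_O=\inf\{t\in[0,\zeta);\ Z_t\notin O\}$, with $\inf\emptyset=\infty$.
If $\zeta<\infty$, then a tagged particle tends to infinity, and so
$\tau_O<\zeta$. In all cases $\tau_{M_r}\uparrow\zeta$ as $r\to\infty$.

\begin{lem}\label{l:res}
For $\alpha>0$ and bounded Borel $f\in L^2(\nu)$,
\[
G_\alpha f(z)=\EE_z\Big[\int_0^\zeta e^{-\alpha t}f(Z_t)\,dt\Big]
\quad\text{for $\nu$-a.e.\ }z .
\]
\end{lem}

\begin{proof}
Fix $r\in\N$, and let $\D_r$ be the closure in $\D^\nu$ of
$\Core_r=\{F\in\Core;\ F=0\text{ off }M_r\}$. As in Lemma~\ref{l:transfer}~(1),
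$(\E,\D_r)$ is a Dirichlet form on $L^2(M_r,\nu)$. Hence the solution
$u=u_r\in\D_r$ of
\begin{align}\label{:eq}
\E_\alpha(u,F)=(f,F)_{L^2(\nu)}\qquad(F\in\D_r)
\end{align}
is bounded. Choose uniformly bounded $F_n\in\Core_r$ with
$\|F_n-u\|\le2^{-n}$, and take the version $u=\limsup_nF_n$. It vanishes
everywhere off $M_r$. For every chart, $Au=\limsup_nAF_n$ by (C.1), so $Au$ is
quasi-continuous by Lemma~\ref{l:fot}~(2).

If $W\subset M_r$, then $B\D^\mu\subset\D_r$. So \eqref{:dual} and \eqref{:eq}
give
\[
\E^\mu_\alpha(Au,g)=\E_\alpha(u,Bg)=(f,Bg)_{L^2(\nu)}=(Af,g)_{L^2(\mu)}
\]
for all $g\in\D^\mu$ vanishing a.e.\ off $V$. By Lemma~\ref{l:fot} there is
therefore a full set $\Conf'\subset\hat\Conf$ with two properties. From every
point of $\Conf'$, the process $Au(\X_t)$ is a.s.\ continuous for all charts.
For all charts with $W\subset M_r$, formula \eqref{:dynkin} holds on
$V\cap\Conf'$ with $v=Au$ and $p=Af$.

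Let $z\in\kappa^{-1}(\Conf')$. By \eqref{:AF} and (C.2), $u(Z_t)$ is a.s.\
continuous on $[0,\zeta)$. Moreover,
\begin{align}\label{:mean}
u(z)=\EE_z\Big[\int_0^\sigma e^{-\alpha t}f(Z_t)\,dt
+e^{-\alpha\sigma}u(Z_\sigma)\Big]
\end{align}
holds with $\sigma=\tau_U$ for every chart with $W\subset M_r$. This is trivial
if $z\notin U$. If $z\in U$, then $Z$ stays in $\overline U$ up to and including
time $\tau_U$. As $\kappa$ is one-to-one on $\overline U$, the time $\tau_U$ is
the exit time of $\X$ from $V$. By \eqref{:AF}, formula \eqref{:mean} is then
just \eqref{:dynkin}.

List the sets $U$ of the charts with $W\subset M_r$ in a sequence
$U_1,U_2,\dots$ in which each occurs infinitely often. Put $\sigma_0=0$ and
\[
\sigma_j=\inf\{t\in[\sigma_{j-1},\zeta);\ Z_t\notin U_j\}.
\]
Since $\X$ never leaves $\Conf'$, the strong Markov property and induction give
\eqref{:mean} with $\sigma=\sigma_j$. The times $\sigma_j$ increase to a limit
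$\sigma_\infty\le\tau_{M_r}$. If $\sigma_\infty<\tau_{M_r}$, then
$Z_{\sigma_\infty}$ lies in one of the listed open sets by (C.2). So does
$Z_{\sigma_j}$ for all large $j$, which contradicts $Z_{\sigma_j}\notin U_j$.
Hence $\sigma_j\uparrow\tau_{M_r}$. Since $u$ is bounded, continuous along $Z$,
and zero off $M_r$, dominated convergence gives
\[
u_r(z)=\EE_z\Big[\int_0^{\tau_{M_r}}e^{-\alpha t}f(Z_t)\,dt\Big]
\]
on $\kappa^{-1}(\Conf')$, and thus $\nu$-a.e.

Finally, $u_r$ is the $\E_\alpha$-orthogonal projection of $G_\alpha f$ onto
$\D_r$, and the increasing union $\bigcup_r\D_r$ contains $\Core$. So
$u_r\to G_\alpha f$ in $L^2(\nu)$, and the lemma follows on letting
$r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lift}]
Lemma~\ref{l:transfer}~(1) gives the Dirichlet form, Lemma~\ref{l:res} says
that $\QQ^k$ is associated with it, and Lemma~\ref{l:mr} gives
quasi-regularity.
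\end{proof}

To label all particles we must also exclude particles coming in from infinity.

\begin{lem}\label{l:label}
Suppose that $\PP_\mu$-a.s.\ all maximal trajectories through the points of
$\X_0$ are defined on $[0,\infty)$. Then for q.e.\ $\s$, $\PP^\mu_\s$-a.s.\
every maximal trajectory is defined on $[0,\infty)$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the event that some maximal trajectory is not defined on
$[0,\infty)$. It occurs exactly when, for some rational $q$, a particle of
$\X_q$ escapes to infinity in finite time, forward or backward. So $\Lambda$ is
Borel, and $\PP_\mu(\Lambda)=0$ by stationarity and reversibility.
Let $K$ be a compact subset of $N=\{\s\in\hat\Conf;\ \PP^\mu_\s(\Lambda)>0\}$,
with hitting time $\sigma$. If a shift of a path belongs to $\Lambda$, so does
the path. The strong Markov property gives
\[
0=\PP_\mu(\Lambda)\ge
\int_{\{\sigma<\infty\}}\PP^\mu_{\X_\sigma}(\Lambda)\,d\PP_\mu .
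\]
The integrand is positive, so $\PP_\mu(\sigma<\infty)=0$. By
Lemma~\ref{l:fot}~(1), $N$ has capacity zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(1) Fix $k$, and let $M_0$ be the set given by Lemma~\ref{l:mr} for
$\PP^{\nu^k}$ and $\QQ^k$. Consider the Borel set
\[
N_k=\{\s\in\hat\Conf;\ \kappa^{-1}(\s)\not\subset M_0\}
=\hat\Conf\cap\{\kappa_*1_{M\setminus M_0}>0\}.
\]
For rational $q\ge0$ let $n_q$ be the number of $z\in\kappa^{-1}(\X_q)$ such
that the lift of $\X_{q+\cdot}$ from $z$ visits $M\setminus M_0$.
By stationarity and \eqref{:camp},
\[
\int n_q\,d\PP_\mu=\int\QQ^k_z(Z\text{ visits }M\setminus M_0)\,\nu^k(dz)=0 .
\]
If $\X_t\in N_k$ for some $t>0$, then $\X_t=\kappa(z')$ with $z'\notin M_0$.
The $k$ trajectories through the tagged points of $z'$ exist on $[q,t]$ for
some rational $q<t$, and then $n_q\ge1$. Hence $N_k$ is $\PP_\mu$-a.s.\ not
hit. By Lemma~\ref{l:fot}~(1) it has capacity zero, and we may take for
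$\tilde\Conf$ any full subset of $\hat\Conf\setminus\bigcup_kN_k$.

(2) Choose this full set to avoid also the exceptional set of
Lemma~\ref{l:label}. For $\s\in\tilde\Conf$ the trajectories $X^i$ then a.s.\
exist and exhaust $\X_t$ at all times. So the lift of $\X$ from $\jmath^k(\s)$
has $\zeta=\infty$, equals $\jmath^k(\X)$, and is mapped to $\X$ by $\kappa$.
Both identities in \eqref{:id} now follow from (1).
\end{proof}

\section{Non-explosion of tagged particles}\label{s:5}

In this section $k=1$, so that $\nu(M_r)=\int_{S_r}\rho^1dx$. We extend $\DD^1$
by continuity to an $L^1(\nu)$-valued form on $\D^\nu$.

\begin{lem}\label{l:cons}
If $\liminf_{r\to\infty}e^{-2cr}\nu(M_{r+1})=0$ for some $c>0$, then
$\QQ^1_z(\zeta<\infty)=0$ for $\nu$-a.e.\ $z$.
\end{lem}

\begin{proof}
Let $\alpha=c^2$, $R>0$, $f=1_{M_R}$ and $u=G_\alpha f$, so that
$0\le u\le1/\alpha$. The function $p(x)=cn\tanh(\sqrt{1+|x|^2}/n)$ is smooth
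and bounded, with $\DD^1[p]\le c^2/2$. Hence $e^{2p}u\in\D^\nu$, and
\[
\int fe^{2p}u\,d\nu=\E_\alpha(u,e^{2p}u)
=\int e^{2p}\big(\DD^1[u]+2u\,\DD^1[u,p]+c^2u^2\big)d\nu
\ge\frac12\int e^{2p}\DD^1[u]\,d\nu .
\]
Here we used $|2u\,\DD^1[u,p]|\le\frac12\DD^1[u]+2u^2\DD^1[p]$. The left side
is bounded in $n$, so Fatou's lemma gives
$\int e^{2c|x|}\DD^1[u]\,d\nu<\infty$.

For $r\ge1$ the function $\varphi_r(x)=\theta(|x|-r+1)$ belongs to $\Core$, and
its gradient is bounded uniformly in $r$ and vanishes unless $r<|x|<r+1$.
By the Schwarz inequality,
\[
\Big|\int(f-\alpha u)\varphi_r\,d\nu\Big|=|\E(u,\varphi_r)|
\le Ce^{-cr}\nu(M_{r+1})^{1/2}.
\]
Letting $r\to\infty$ along a suitable sequence, we get
$\int f\,d\nu=\alpha\int u\,d\nu$. On the other hand, the symmetry of
$G_\alpha$, Lemma~\ref{l:res} and monotone convergence give
\[
\alpha\int u\,d\nu=\lim_{r\to\infty}\alpha\int f\,G_\alpha\varphi_r\,d\nu
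=\int f(z)\big(1-\EE_z[e^{-\alpha\zeta}]\big)\,\nu(dz).
\]
Thus $\EE_z[e^{-\alpha\zeta}]=0$ for a.e.\ $z\in M_R$, and $R$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ne}]
For $y\ge0$ we have
$\sqrt{2\pi}\,\ell(y)\ge e^{-(y+1)^2/2}\ge e^{-y^2-1}$. So \eqref{:growth} with
$R=1$ implies the hypothesis of Lemma~\ref{l:cons} with $2c=1/T$.
By \eqref{:camp}, the expected number under $\PP_\mu$ of particles of $\X_0$
which explode is $\int\QQ^1_z(\zeta<\infty)\,\nu(dz)=0$.
Lemma~\ref{l:label} now gives \eqref{:ne}.
\end{proof}

\end{document}
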